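\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label=(\roman*),itemsep=2pt}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\QL}{\mathbf{QL}}
\newcommand{\PL}{\mathbf{PL}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HA}{\mathrm{HA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\seq}[1]{\langle #1\rangle}
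\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\phi}{\varphi}

\title{Bounded extensions of CZF have intuitionistic first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first-order logic of CZF stays intuitionistic under the addition of any axioms of bounded complexity that are $\Sigma^0_1$-sound over ZF. Neither hypothesis can be dropped. We also determine the first-order logic with equality of $\CZF+\AC$. Assuming inaccessible cardinals, we show that CZF has the de Jongh property for all first-order logics of trees and for all intermediate propositional logics. The propositional result holds outright for Heyting arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

An intuitionistic theory $T$ may prove more logical laws than intuitionistic first-order logic $\IQC$ does. These laws form the \emph{first-order logic} $\QL(T)$, the set of formulas whose substitution instances are all theorems of $T$. For set theories there is a negative result \cite{FS} and a positive one \cite{P}.

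\begin{theorem*}[Friedman \& \v{S}\v{c}edrov]
If $T$ includes extensionality, pairing, finite unions and full separation, then $\QL(T)\neq\IQC$.
\end{theorem*}

\begin{theorem*}[Passmann]
If $T\subseteq T_0:=\CZF+\mathrm{PowerSet}+\AC$, then $\QL(T)=\IQC$.
\end{theorem*}

The first result uses separation for all formulas, while the second allows the $\Delta_0$ scheme. We settle the range in between. Call a set of sentences \emph{bounded} if their disjunctions and existential subformulas have bounded L\'evy complexity (Definition~\ref{def:bounded}). Examples are $\Sigma_k$-separation, excluded middle for $\Sigma_k$-formulas, any finite set of sentences, and the negative translation of any theory.

\begin{theorem*}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:iff}]
An extension $S$ of $\ZF$ is $\Sigma^0_1$-sound if and only if $\QL(\CZF+\Gamma)=\IQC$ for every bounded set $\Gamma$ of theorems of $S$.
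\end{theorem*}

Thus ZFC, with or without large cardinals, is the union of an increasing chain of extensions of CZF that all have intuitionistic first-order logic. Our proof does not rely on the theorem of \cite{P}, whose proof appears to have a gap (Remark~\ref{rem:gap}).

Iemhoff and Passmann \cite{IP23} ask for the first-order logic \emph{with equality} of a given set theory. They also ask whether Passmann's theorem extends to intermediate logics. We answer the first question for a range of theories, and the second under a large cardinal hypothesis.

\begin{theorem*}[see Theorem~\ref{thm:eq}]
The first-order logic with equality of $\CZF+\AC$ is the intuitionistic logic of an infinite domain with decidable equality.
\end{theorem*}

\begin{theorem*}[see Theorems~\ref{thm:trees} and~\ref{thm:prop}]
Assume that there is a proper class of inaccessible cardinals. Then every $T\subseteq T_0$ has the de Jongh property for the first-order logic of any class of trees, and for every intermediate propositional logic.
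\end{theorem*}

One might hope for all intermediate first-order logics, but this is false already for CZF. For $T_0$ and the logic of a finite rooted frame, the frame has to be a tree, and the case of the two-element chain implies the consistency of an inaccessible. We do not know whether large cardinals are needed for CZF itself or in the propositional case. For Heyting arithmetic our propositional argument needs none, and gives the de Jongh property for all intermediate propositional logics (Theorem~\ref{thm:HA}).

The plan of the main proof comes from van Oosten \cite{vO} and Passmann \cite{P}: a predicate is translated as the decidability of one of many independent classes, and oracles control which of these are decidable. Combining realisability with forcing is due to Goodman \cite{G}. Realisability by definable set operations goes back to Tharp \cite{T}, and Rathjen \cite{R} avoids choice by using sets of witnesses. We replace the Beth model of \cite{P} by a generic enumeration, in order type $\Ord$, of the domains of a Kripke model.

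\subsection*{Overview}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:oracles} constructs the oracles, and Section~\ref{sec:real} the realisability interpretation. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:inter} treats intermediate logics by a separate method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constructive Set Theory}
The axioms of CZF are extensionality, empty set, pairing, union, infinity, $\Delta_0$-separation, $\in$-induction, subset collection, and strong collection:
\[
\forall x\in a\,\exists y\,\phi\to\exists b\,(\forall x\in a\,\exists y\in b\,\phi\wedge\forall y\in b\,\exists x\in a\,\phi).
\]
Bounded quantifiers and negation are abbreviations. Adding excluded middle to CZF gives ZF. We use the following standard facts \cite{AR}.

\begin{fact}\label{fact}
\begin{enumerate}
\item Over the other axioms of $\CZF$, power set implies subset collection.
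\item $T_0$ proves that $V_{\rank(x)+1}$ exists for every $x$.
\item $\CZF+\AC$ proves excluded middle for $\Delta_0$-formulas (Diaconescu).
\item $\CZF+\AC$ proves that if $\forall x\in a\,(\phi\vee\neg\phi)$, then $\exists x\in a\,\phi$ is decidable.
\end{enumerate}
\end{fact}
For (iv), strong collection yields the characteristic function of $\phi$ on $a$, and (iii) applies.

\begin{definition}\label{def:bounded}
A formula is \emph{$n$-bounded} if, for each of its subformulas of the form $\psi\vee\chi$ or $\exists x\,\psi$, the immediate subformulas are equivalent in ZF to $\Sigma_n$-formulas. A set of sentences is \emph{$n$-bounded} if all its members are, and \emph{bounded} if it is $n$-bounded for some $n$.
\end{definition}

\emph{Negative} formulas, those without $\vee$ and $\exists$, are $n$-bounded for every $n$. Separation and excluded middle for $\Sigma_k$-formulas are $(k+2)$-bounded. The axioms of $T_0$ other than $\in$-induction and the two collection schemes are $2$-bounded, as are the equality axioms for atomic formulas.

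\subsection{Logics \& the De Jongh Property}
First-order formulas are relational, and have no equality unless we say so. A \emph{translation} $\tau$ sends each $k$-ary predicate letter to a formula of $T$ with free variables among $x_1,\dots,x_k$, and commutes with connectives, quantifiers and equality. We put
\[
\QL(T)=\{A: T\vdash A^\tau\text{ for all }\tau\},
\]
and write $\PL(T)$ and $\QL^=(T)$ for the propositional version and the version with equality. The logic $\IQC^=_\infty$ is $\IQC$ with equality, the axiom $\forall x\forall y\,(x=y\vee x\neq y)$, and for each $k$ the axiom that there are $k$ distinct objects.

For a logic $J$, the theory $T(J)$ adds to $T$ all substitution instances of $J$, with parameters allowed. Following \cite{JVV}, $T$ has the \emph{de Jongh property} for $J$ if $\QL(T(J))=J$, or $\PL(T(J))=J$ when $J$ is propositional. Kripke models have nonempty, expanding domains, and the logic of a class of frames consists of the formulas valid on them. A \emph{tree} is a rooted partial order in which the predecessors of each node are well-ordered.

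Leivant \cite{L} proved $\QL(\HA)=\IQC$. De Jongh, Verbrugge and Visser \cite{JVV} proved the de Jongh property of HA for propositional logics with the finite frame property. For CZF it was known for propositional logics of finite trees \cite{P20}. For the weaker theory IKP it is known for many Kripke-complete logics \cite{IP21}.

\section{Oracles}\label{sec:oracles}

In Sections~\ref{sec:oracles} and~\ref{sec:real} we work in ZF. Statements about classes and formulas are schemes. Recall that the class $\OD$ of ordinal definable sets has a definable well-ordering \cite{J}.

\subsection{Independent classes}
The first lemma takes the place of the axiom of choice.

\begin{lemma}\label{lem:sat}
Let $\mathbb P\subseteq\OD$ be an ordinal definable class, closed under unions of ordinal definable increasing sequences. Let $R(e,z)$ be an ordinal definable relation that is preserved when $e$ is extended in $\mathbb P$. Then for each $\alpha$, every member of $\mathbb P$ has an extension $e\in\mathbb P$ that is \emph{$\alpha$-saturated}: if $z\in V_\alpha$ and $R(e',z)$ for some $e'\supseteq e$ in $\mathbb P$, then $R(e,z)$.
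\end{lemma}
\begin{proof}
Put $Z(e)=\{z\in V_\alpha:R(e,z)\}$, and suppose $e_0$ has no such extension. Let $e_{\beta+1}$ be the $\OD$-least extension of $e_\beta$ in $\mathbb P$ with $Z(e_{\beta+1})\supsetneq Z(e_\beta)$. Take unions at limits, which is possible because each initial segment of the sequence is ordinal definable. Then $\beta\mapsto Z(e_\beta)$ injects $\Ord$ into $\mathcal P(V_\alpha)$, which is absurd.
\end{proof}

Next comes a version of the theorem of Kleene and Post \cite{KP}, which \cite{P} adapts to set register machines. For a function $g$ on pairs, let $g^y$ be its restriction to the pairs whose first coordinate is not $y$.

\begin{lemma}\label{lem:KP}
For each $m$ there is a function $G:\Ord\times\Ord\to2$, definable without parameters, such that there are no $\Sigma_m$-formula $\theta$, set $z$ and ordinal $y$ with
\begin{equation}\label{eq:red}
G(y,\xi)=i\iff\exists u\subseteq G^y\ \theta(z,u,\xi,i)\qquad\text{for all }\xi\in\Ord,\ i<2 .
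\end{equation}
\end{lemma}
\begin{proof}
Let $\mathbb P$ consist of the ordinal definable functions $\beta\times\beta\to2$ for $\beta\in\Ord$. Using $\Sigma_m$-satisfaction, let $R(g,\seq{\theta,z,y})$ say that there are $u\subseteq g^y$, $\xi$ and $i$ with $\theta(z,u,\xi,i)$ and $g(y,\xi)=1-i$. Put $g_0=\emptyset$. Let $g_{\alpha+1}$ be the $\OD$-least $\alpha$-saturated extension of $g_\alpha$ whose domain includes $\alpha\times\alpha$, and take unions at limits. Let $G=\bigcup_\alpha g_\alpha$.

Suppose \eqref{eq:red} holds. Take $\alpha$ with $\seq{\theta,z,y}\in V_\alpha$, and let $g_{\alpha+1}$ have domain $\beta\times\beta$. For $i=G(y,\beta)$ there is $u\subseteq G^y$ with $\theta(z,u,\beta,i)$. Restrict $G$ to a square containing $\dom u$ and $(y,\beta)$, and change the value at $(y,\beta)$. The result lies in $\mathbb P$, extends $g_{\alpha+1}$, and satisfies $R(\cdot,\seq{\theta,z,y})$. By saturation $g_{\alpha+1}$ satisfies it too. This contradicts the right-to-left direction of \eqref{eq:red}.
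\end{proof}

\subsection{Kripke models with large domains}

\begin{lemma}\label{lem:K}
Suppose the sentence $A$ is not derivable in $\IQC^=_\infty$. Then there is a class Kripke model $K$ with root $w_0\nVdash A$ such that:
\begin{enumerate}
\item nodes and individuals are ordinals, equality is identity, and each domain $D_w$ is a proper class;
\item the relations $w\le v$, $d\in D_w$ and $w\Vdash B(\bar d)$ are defined from a constructible real $\Phi$, by formulas that do not depend on $A$.
\end{enumerate}
This applies in particular if $A$ has no equality and is not derivable in $\IQC$.
\end{lemma}
\begin{proof}
Work in $L$. Kripke completeness \cite[Chapter 2]{TvD} gives a countable countermodel on a tree of finite sequences. Equality is decidable, so by choosing representatives along the branches we may take it to be identity. The root domain is infinite. If $A$ has no equality and $\IQC\nvdash A$, we obtain such a model by replacing each individual of a countermodel by $\omega$ copies.

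View the model as a classical structure with sorts for nodes and individuals, a constant $w_0$, the relations $\le$ and $d\in D_w$, and a relation $w\Vdash B(\bar d)$ for each $B$. The forcing clauses are first-order sentences about this structure. Add Skolem functions. By the Ehrenfeucht--Mostowski theorem, its theory has a model with an infinite sequence of distinct order indiscernibles in $D_{w_0}$. Let $\Phi$ be their type.

Let $K$ be the Skolem hull of a sequence of such indiscernibles indexed by $\Ord$. Represent each element by the least ordinal coding a term $t(\bar\alpha)$ for it. Every relation between terms is read off from $\Phi$ and the order of their indices. The structure $K$ has the same theory as the original one, so it is as required.
\end{proof}

\subsection{Conditions and codes}
Fix $n\ge2$, a parameter-free definable $G:\Ord\times\Ord\to2$, and a model $K$ as in Lemma~\ref{lem:K}. We treat two settings at once.
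\begin{itemize}
\item[(I)] First-order formulas have no equality, and $\rho:V\to\Ord$ is the rank function.
\item[(II)] They may contain equality, $V=\HOD$ holds, and $\rho:V\to\Ord$ is the canonical definable bijection.
\end{itemize}

\begin{definition}
A \emph{condition} is a pair $p=(w,e)$, where $w$ is a node of $K$ and $e$ is an ordinal definable injection from an ordinal into $D_w$. We write $(v,f)\ge(w,e)$ if $v\ge w$ and $f\supseteq e$, and $(v,f)\succeq(w,e)$ if moreover $v=w$.
\end{definition}

Since $D_w$ is a proper class of ordinals, a $\succeq$-extension can put any ordinal into the domain of $e$, and any $d\in D_w$ into its range.

Let $B(\bar a)$ be a first-order sentence with sets $\bar a$ as parameters. The condition $(w,e)$ \emph{covers} it if all $\rho(a_j)$ lie in $\dom e$, and \emph{verifies} it if in addition $w\Vdash B(e\rho(\bar a))$. For a predicate letter $P$, let $|P(\bar a)|$ be an ordinal coding $P$ and $\rho(\bar a)$. Whether a condition verifies $P(\bar a)$ depends only on this ordinal. The \emph{oracle} at $p$ is
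\[
O_p=\{\seq{0,B}:p\text{ verifies }B\}\cup\{\seq{1,P(\bar a),z,G(|P(\bar a)|,\rho z)}:p\text{ verifies }P(\bar a),\ z\in V\}.
\]
It grows with $p$.

A formula is \emph{positive} if it is built from $\Sigma_n$-formulas and atoms $x\in O$ by $\wedge$, $\vee$, $\exists$ and bounded $\forall$. Each positive formula is equivalent, uniformly in definable $O$, to one of the form $\exists u\subseteq O\,\theta$ with $\theta\in\Sigma_n$. For conjunctions and bounded quantifiers, collect the witnesses $u$ and take their union.

A \emph{family} $X$ assigns definably to each condition $p$ a class $X_p$, increasing with $p$. It is \emph{computable} if $t\in X_p$ is expressed by a positive formula with parameters, with $O$ read as $O_p$. Define the computable family $r\cdot s$ by
\[
t\in(r\cdot s)_p\iff r=\seq{\theta,z}\text{ for some }\theta\in\Sigma_n\text{ and some }z,\text{ and }\exists u\subseteq O_p\ \theta(r,s,t,u).
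\]
So application may have many values. We extend application and pairing to families elementwise.

By the normal form, a computable family $X(s)$ with further parameters $z$ has a \emph{code} $r=\seq{\theta,z}$ with $r\cdot s=X(s)$ for all $s$. We denote it by $\lambda s.X(s)$. It is a $\Sigma_1$-function of $z$, so it may occur in other positive formulas. Since $\theta$ receives $r$ as an argument, the definition of $X(s)$ may mention $r$ itself.

\section{Realisability}\label{sec:real}

\begin{definition}
For set-theoretic sentences with parameters we define $r\Vdash_p\phi$ by recursion on $\phi$. For a family $X$, we write $X\Vdash^*_p\phi$ if for every $q\ge p$:
\begin{itemize}
\item[(a)] $t\Vdash_q\phi$ for all $t\in X_q$, and
\item[(b)] $X_{q'}\neq\emptyset$ for some $q'\succeq q$.
\end{itemize}
The clauses are as follows.
\begin{enumerate}
\item For $\phi$ atomic or $\bot$: $r\Vdash_p\phi$ iff $\phi$ is true.
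\item $r\Vdash_p\phi_0\wedge\phi_1$ iff $r=\seq{s_0,s_1}$ with $s_i\Vdash_p\phi_i$ for both $i$.
\item $r\Vdash_p\phi_0\vee\phi_1$ iff $r=\seq{i,s}$ with $i<2$ and $s\Vdash_p\phi_i$.
\item $r\Vdash_p\exists x\,\phi(x)$ iff $r=\seq{a,s}$ with $s\Vdash_p\phi(a)$.
\item $r\Vdash_p\phi\to\psi$ iff $r\cdot s\Vdash^*_q\psi$ whenever $q\ge p$ and $s\Vdash_q\phi$.
\item $r\Vdash_p\forall x\,\phi(x)$ iff $r\cdot a\Vdash^*_p\phi(a)$ for every set $a$.
\end{enumerate}
\end{definition}

Both relations persist when $p$ is extended. The following composition rule holds:
\begin{quote}
$(*)$ Suppose $X\Vdash^*_p\phi$, and $Y(t)\Vdash^*_q\psi$ whenever $q\ge p$ and $t\Vdash_q\phi$. Then the family $q\mapsto\bigcup_{t\in X_q}Y(t)_q$ realises $\psi$ at $p$ in the sense of $\Vdash^*$.
\end{quote}
Condition (a) is immediate. For (b), extend once to obtain some $t$ in $X$, and again to obtain an element of $Y(t)$.

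\begin{lemma}\label{lem:sound}
If $\psi(\bar x)$ is intuitionistically derivable from $\phi_1(\bar x),\dots,\phi_k(\bar x)$, there is a computable family $X(\bar a,\bar s)$ such that $X(\bar a,\bar s)\Vdash^*_p\psi(\bar a)$ whenever $s_j\Vdash_p\phi_j(\bar a)$ for all $j$.
\end{lemma}
\begin{proof}
Use induction on natural deductions. For an assumption take $\{s_j\}$. For the introduction of $\wedge$, $\vee$ and $\exists$ take pairs. For the introduction of $\to$ and $\forall$ take the singleton of the code obtained by $\lambda$-abstraction.

The elimination rules are instances of $(*)$, with $t$ a realiser of the major premise. For $\wedge$, let $Y(t)$ be the singleton of a component of $t$. For $\forall$, let $Y(t)=t\cdot a$. For $\to$, apply $t$ to the family for the minor premise, using $(*)$ again. For $\vee$ and $\exists$, substitute the components of $t$ into the family for the relevant minor derivation. The rule for $\bot$ is vacuous.
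\end{proof}

\begin{lemma}\label{lem:self}
For each $n$-bounded $\phi(\bar x)$ there is a $\Sigma_n$-definable class $C_\phi(\bar a)$ such that:
\begin{enumerate}
\item if $\phi(\bar a)$ is realised at some condition, then it is true;
\item if $\phi(\bar a)$ is true, then $C_\phi(\bar a)$ is nonempty and its members realise $\phi(\bar a)$ at every condition.
\end{enumerate}
\end{lemma}
\begin{proof}
We suppress $\bar a$. Put $C_\phi=\{0\}$ for $\phi$ atomic or $\bot$, and
\begin{align*}
C_{\psi\wedge\chi}&=C_\psi\times C_\chi, & C_{\psi_0\vee\psi_1}&=\{\seq{i,t}:\psi_i\text{ is true},\ t\in C_{\psi_i}\},\\
C_{\psi\to\chi}&=\{\lambda s.C_\chi\}, & C_{\exists x\psi}&=\{\seq{b,t}:\psi(b)\text{ is true},\ t\in C_\psi(b)\},\\
C_{\forall x\psi}&=\{\lambda b.C_\psi(b)\}.
\end{align*}
Truth is tested only in the right-hand column, so these classes are $\Sigma_n$ by $n$-boundedness.

Prove (i) and (ii) by simultaneous induction. If $\psi\to\chi$ is realised and $\psi$ is true, apply the realiser to a member of $C_\psi$. By (a) and (b), $\chi$ is realised at some condition, and so is true. Conversely, if $\psi\to\chi$ is true and $\psi$ is realised at $q$, then $\psi$ and $\chi$ are true, so $C_\chi\Vdash^*_q\chi$. The other cases are immediate.
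\end{proof}

\begin{theorem}\label{thm:real}
Every instance of $\in$-induction or strong collection, and every true $n$-bounded sentence, has a realiser that works at all conditions.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:self} handles $n$-bounded sentences. For the schemes it suffices to compute a realiser of the conclusion from the parameters and a realiser $h$ of the premise.

Let $h\Vdash_p\forall x\,(\forall y\in x\,\phi(y)\to\phi(x))$. Take a self-referential code $r$ with
\[
r\cdot x=(h\cdot x)\cdot k,\qquad\text{where }k=\lambda y.\{\lambda s.\,r\cdot y\}.
\]
If $r\cdot y\Vdash^*_p\phi(y)$ for all $y\in x$, then $k\Vdash_p\forall y\in x\,\phi(y)$, and so $r\cdot x\Vdash^*_p\phi(x)$ by $(*)$. By $\in$-induction, $r\Vdash_p\forall x\,\phi(x)$.

Now let $h\Vdash_p\forall x\in a\,\exists y\,\phi(x,y)$, and put $Y(h,x)=(h\cdot x)\cdot0$. Then $Y(h,x)\Vdash^*_p\exists y\,\phi(x,y)$ for $x\in a$. Call a set $c$ of triples \emph{good at $q$} if its set of first coordinates is $a$, and $\seq{y,t}\in Y(h,x)_q$ for all $\seq{x,y,t}\in c$. This is a positive condition. Let $X_q$ consist of all $\seq{b,\seq{k,k'}}$ where, for some $c$ good at $q$, the set $b$ consists of the second coordinates of $c$, and
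\begin{align*}
k&=\lambda x.\{\lambda s.\{\seq{y,\seq{0,t}}:\seq{x,y,t}\in c\}\},\\
k'&=\lambda y.\{\lambda s.\{\seq{x,\seq{0,t}}:\seq{x,y,t}\in c\}\}.
\end{align*}
The family $X$ is computable. For $q\ge p$, each member of $X_q$ realises the conclusion of strong collection at $q$, which gives (a).

For (b), let $(v,f)\ge p$. Apply Lemma~\ref{lem:sat} to the class of all $e$ such that $(v,e)$ is a condition, and to the relation
\[
R(e,\seq{h',x})\iff Y(h',x)_{(v,e)}\neq\emptyset .
\]
Both are ordinal definable, because $\Phi\in L$. Choose $\alpha$ with $\{h\}\times a\subseteq V_\alpha$, and an $\alpha$-saturated $e\supseteq f$. For each $x\in a$, some extension of $e$ satisfies $R(\cdot,\seq{h,x})$, by (b) for $Y(h,x)$. Hence $e$ itself does. Collection now gives a set that is good at $(v,e)$.
\end{proof}

\section{The First-Order Logic of Bounded Extensions}\label{sec:main}

\subsection{The translation}
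We now take $G$ from Lemma~\ref{lem:KP}, for a number $m$ specified in the next proof. It depends only on $n$ and the setting. For each predicate letter $P$ and $i<2$, let $\gamma_{P,i}(\bar x,z)$ be a negative formula classically equivalent to $G(|P(\bar x)|,\rho z)=i$. Define
\[
P(\bar x)^\tau\ :=\ \forall z\,\bigl(\gamma_{P,0}(\bar x,z)\vee\gamma_{P,1}(\bar x,z)\bigr).
\]
This translation does not depend on $K$.

\begin{lemma}\label{lem:trans}
For each first-order formula $B(\bar x)$ there is a computable family $X_B(\bar a)$ such that, for every $p$:
\begin{enumerate}
\item if $p$ covers $B(\bar a)$ and $B^\tau(\bar a)$ is realised at $p$, then $p$ verifies $B(\bar a)$;
\item every member of $X_B(\bar a)_p$ realises $B^\tau(\bar a)$ at $p$;
\item if $p$ verifies $B(\bar a)$, then $X_B(\bar a)_q\ne\emptyset$ for some $q\succeq p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $B$, suppress $\bar a$ where possible, and write $p=(w,e)$. Note that (ii) and (iii) give $X_B\Vdash^*_pB^\tau$ when $p$ verifies $B$. For a set $k$, let $[k]_B$ be the family equal to $\{k\}$ at conditions whose oracle contains $\seq{0,B}$, and empty elsewhere.

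\emph{Predicate letters.} Let $B=P(\bar a)$. Put $X_B=[\lambda z.Y(z)]_B$, where
\[
Y(z)_q=\{\seq{i,t}:\seq{1,B,z,i}\in O_q,\ t\in C_{\gamma_{P,i}}(\bar a,z)\}.
\]
Then (ii) and (iii) follow from Lemma~\ref{lem:self}.

For (i), suppose $p$ covers $B$ without verifying it, and $r\Vdash_pB^\tau$. Put $y=|B|$. We claim that
\begin{equation}\label{eq:decide}
G(y,\xi)=i\iff\exists q\succeq p\ \exists z\,\exists t\ \bigl(\rho z=\xi\wedge\seq{i,t}\in(r\cdot z)_q\bigr).
\end{equation}
From right to left, $t$ realises $\gamma_{P,i}(\bar a,z)$ by (a), so this formula is true. From left to right, (b) provides some output $\seq{i',t}$ for any $z$ with $\rho z=\xi$, and $i'=i$ by the first direction.

No $q\succeq p$ verifies an atom with code $y$. So $u'\subseteq O_q$ holds if and only if there is $u\subseteq G^y$ such that each member of $u'$ is either $\seq{0,B'}$ with $B'$ verified by $q$, or $\seq{1,B',z,j}$ with $B'$ a predicate atom verified by $q$ and $u(|B'|,\rho z)=j$. Substituting this into the definition of $r\cdot z$ turns the right side of \eqref{eq:decide} into
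\[
\exists u\subseteq G^y\ \theta(\seq{\Phi,p,r},u,\xi,i).
\]
Here $\theta$ is one fixed formula that does not mention $G$, and depends only on $n$ and the setting. We choose $m$ so that $\theta$ is $\Sigma_m$. Then \eqref{eq:decide} contradicts Lemma~\ref{lem:KP}.

\emph{Equality and $\bot$.} Put $X_B=[0]_B$. The case of $\bot$ is trivial. Equality occurs only in setting (II), where $e\rho$ is injective, so a covered equation is verified exactly if it is true.

\emph{Conjunction and disjunction.} Put $X_{B_0\wedge B_1}=\seq{X_{B_0},X_{B_1}}$ and $X_{B_0\vee B_1}=\seq{0,X_{B_0}}\cup\seq{1,X_{B_1}}$. All three claims follow directly from the induction hypothesis.

\emph{Implication.} Let $B=B_0\to B_1$ and $X_B=[\lambda s.X_{B_1}]_B$. Claim (iii) is clear. If $p$ verifies $B$ and $B_0^\tau$ is realised at $q\ge p$, then $q$ verifies $B_0$ by (i), and hence $B_1$. So $X_{B_1}\Vdash_q^*B_1^\tau$, proving (ii). For (i), let $r\Vdash_pB^\tau$, and suppose $q=(v,e)$ verifies $B_0$, where $v\ge w$. Then $r\cdot X_{B_0}\Vdash^*_qB_1^\tau$, so $B_1^\tau$ is realised at some $q'\succeq q$. By (i), $q'$ verifies $B_1$, and hence so does $q$.

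\emph{Existential quantifier.} Let $B=\exists x\,C(x)$ and $X_B=\bigcup_b\seq{b,X_C(b)}$. Claim (ii) is clear. For (iii), extend $e$ so that some $e\rho(b)$ is a witness at $w$, using that $\rho$ is onto. For (i), given a realiser $\seq{b,s}$, pass to $q\succeq p$ covering $C(b)$ and use the induction hypothesis.

\emph{Universal quantifier.} Let $B=\forall x\,C(x)$ and $X_B=[\lambda b.X_C(b)]_B$. Claim (iii) is clear. Suppose $p$ verifies $B$. For any $b$, each $q\ge p$ has a $\succeq$-extension that covers $C(b)$ and hence verifies it. So $X_C(b)\Vdash^*_pC^\tau(b)$, proving (ii). For (i), let $r\Vdash_pB^\tau$, $v\ge w$ and $d\in D_v$. Choose $(v,f)\ge p$ and $b$ with $f\rho(b)=d$. Then $C^\tau(b)$ is realised at a $\succeq$-extension of $(v,f)$, so $v\Vdash C(d)$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{thm:main}
For each $n$ there is a translation $\tau$ with the following property. If $\Gamma$ is $n$-bounded and $\ZF+\Gamma$ is $\Sigma^0_1$-sound, then for every first-order theory $J$ and sentence $A$,
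\[
\CZF+\Gamma+J^\tau\vdash A^\tau\iff J\vdash_{\IQC}A .
\]
In particular, $\QL(\CZF+\Gamma)=\IQC$.
\end{theorem}
\begin{proof}
We may assume $n\ge2$. Use the translation of setting (I). Translations preserve derivability, which gives the direction from right to left. For the converse, finiteness of derivations and the deduction theorem reduce us to $J=\emptyset$.

Suppose $\CZF+\Gamma\vdash A^\tau$. By Fact~\ref{fact}(i), $A^\tau$ follows from finitely many instances of $\in$-induction and strong collection, together with finitely many $n$-bounded theorems of $\ZF+\Gamma$.

Reason in $\ZF+\Gamma$. If $A$ is not derivable in $\IQC$, take $K$ from Lemma~\ref{lem:K}. By Theorem~\ref{thm:real} and Lemma~\ref{lem:sound}, $A^\tau$ is realised at some $q\succeq(w_0,\emptyset)$. Lemma~\ref{lem:trans}(i) gives $w_0\Vdash A$, a contradiction.

So $\ZF+\Gamma$ proves the $\Sigma^0_1$-sentence ``$A$ is derivable in $\IQC$'', which is therefore true.
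\end{proof}

The soundness hypothesis holds whenever the members of $\Gamma$ are true in $V$ or in $L$. Taking $\Gamma=\{\mathrm{PowerSet},\AC\}$ recovers the main theorem of \cite{P}.

\begin{theorem}\label{thm:eq}
Let $\Gamma$ be bounded, let $\ZF+(V=\HOD)+\Gamma$ be $\Sigma^0_1$-sound, and suppose $\CZF+\Gamma$ proves that equality is decidable. Then $\QL^=(\CZF+\Gamma)=\IQC^=_\infty$. This applies to $\CZF+\AC$ and to $T_0$.
\end{theorem}
\begin{proof}
The theory proves the axioms of $\IQC^=_\infty$. For the other inclusion, repeat the previous proof in setting (II), reasoning in $\ZF+(V=\HOD)+\Gamma$. The last claim follows from Fact~\ref{fact}(iii), since $V=\HOD$ and AC hold in $L$.
\end{proof}

By the theorem of Friedman and \v{S}\v{c}edrov, boundedness cannot be dropped from Theorem~\ref{thm:main}. Nor can soundness be weakened.

\begin{corollary}\label{cor:iff}
An extension $S$ of $\ZF$ is $\Sigma^0_1$-sound if and only if $\QL(\CZF+\Gamma)=\IQC$ for every bounded set $\Gamma$ of theorems of $S$.
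\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, suppose $S$ proves a false $\Sigma^0_1$-sentence. Then for some non-halting two-counter machine, $S$ proves the sentence $\sigma$ saying that it halts. We use the standard encoding of halting in predicate logic. Let $H$ be the conjunction of $\exists x\,Z(x)$, $\forall x\exists y\,N(x,y)$, $\forall x\,(Z(x)\to Q_0(x,x))$, and the Horn sentences describing the instructions. Here $Z$ stands for zero, $N$ for successor, and $Q_j(x,y)$ for reaching state $j$ with counters $x,y$. Let $A$ be $H\to\exists x\exists y\,Q_{\mathrm{halt}}(x,y)$. The actual run gives a classical countermodel to $A$.

For any $\tau$, reason in $\CZF+\sigma+H^\tau$, and let $l$ be the length of the halting run. Induction gives a sequence $x_0,\dots,x_l$ with $Z^\tau(x_0)$ and $N^\tau(x_i,x_{i+1})$. A second induction follows the run along this sequence to the halting state. Thus $A\in\QL(\CZF+\sigma)\setminus\IQC$.
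\end{proof}

\begin{remark}\label{rem:gap}
In the Beth realisability model of \cite[Section 5]{P}, the translation of $P(x)$ depends only on the finite part of the rank of $x$. So, as far as $P$ is concerned, every set is equivalent to a natural number. If that model satisfied $\CZF+\AC$, then by Fact~\ref{fact}(iv) it would realise the translation of
\[
\forall x\,(P(x)\vee\neg P(x))\to\forall x\,P(x)\vee\exists x\,\neg P(x).
\]
This formula is not in $\IQC$, so the translation lemma given there says that it is not realised when $J=\emptyset$. The difficulty lies in strong collection: infinitely many computations need not halt on a common bar of the binary tree. This is why our conditions have arbitrary ordinal length.
\end{remark}

\section{Intermediate Logics}\label{sec:inter}

\subsection{Kripke models on inaccessible ranks}
We use Kripke models with classical domains, as in \cite{I,IP21}. Work in ZFC with a proper class of inaccessibles, enumerated as $\kappa_i$ for $i\in\Ord$. Given a partial order $W$ and a monotone $\ell:W\to\Ord$, let $\mathcal K(\ell)$ be the Kripke model with the structure $M_w=(V_{\kappa_{\ell(w)+1}},\in)$ at $w$.

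\begin{lemma}\label{lem:inacc}
$\mathcal K(\ell)$ forces $T_0$.
\end{lemma}
\begin{proof}
By induction, a $\Delta_0$-formula is forced exactly if it is true. The same follows for $\Pi_1$-formulas, since $V_\kappa\prec_{\Sigma_1}V$ for inaccessible $\kappa$. This gives extensionality. It also gives empty set, pairing, union, infinity, $\Delta_0$-separation, power set and AC, because $M_w$ contains the usual witnesses and being a witness is $\Pi_1$.

If $w$ forces the premise of $\in$-induction, then $\in$-induction on $x$ shows that $v\Vdash\phi(x)$ for all $v\ge w$ with $x\in M_v$. If $w\Vdash\forall x\in a\,\exists y\,\phi$, choose for each $x\in a$ a witness in $M_w$. The set $b$ of these witnesses lies in $M_w$ by inaccessibility. As $a$ and $b$ gain no elements at later nodes, $b$ witnesses strong collection.
\end{proof}

For a formula $\chi(\bar x)$, let $[\chi(\bar x)]$ say that some $u$ is a rank $V_\beta$ with $\beta$ a limit, $\bar x\in u$ and $u\vDash\chi(\bar x)$. We write it as $\exists u$ followed by a $\Pi_1$-formula. It is then forced at $w$ exactly if there is such a $V_\beta$ in $M_w$. In particular, for $\sigma(i):=[\kappa_i\text{ exists}]$,
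\begin{equation}\label{eq:level}
w\Vdash\sigma(i)\iff i\le\ell(w).
\end{equation}

\begin{theorem}\label{thm:trees}
Assume that there is a proper class of inaccessibles. If $T\subseteq T_0$ and $J$ is the first-order logic of a class of trees, then $\QL(T(J))=J$.
\end{theorem}
\begin{proof}
Let $A\notin J$ be refuted in a model $K$ on a tree $W$ that validates $J$. We may take the nodes and individuals to be ordinals below an infinite cardinal $\mu$, with the order $<$ of the ordinals extending the tree order $<_W$.

We may also assume that $K$ is ordinal definable. Indeed, coding $K$ into the continuum function above $\mu$ achieves this by a set forcing that adds no subsets of $\mu$ \cite{M}. The forcing leaves a proper class of inaccessibles. It preserves the validity of $J$ on $W$, since by L\"owenheim--Skolem only countermodels of size at most $\mu$ matter. Our goal, that $T(J)\nvdash A^\tau$ for some $\tau$, is absolute.

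If the ordinal $i$ codes $\seq{\alpha,\phi,\gamma,j}$ by G\"odel pairing, let $o(i)=\{x\in V_\alpha:V_\alpha\vDash\phi(x,\gamma)\}$. Otherwise let $o(i)=\emptyset$. Every ordinal definable set is $o(i)$ for unboundedly many $i$, and $o(i)$ is computed correctly in every limit rank containing $\kappa_i$.

Fix $d_0$ in the root domain. By recursion on $w\in W$ along $<$, put $\delta_w=\sup_{v<w}\kappa_{\ell(v)+1}$, and define $e_w:V\to D_w$ by
\[
e_w(\delta_v+d)=d\quad(v\le_Ww,\ d\in D_v),\qquad e_w(x)=d_0\quad\text{otherwise}.
\]
The \emph{diagram} $\Delta_w$ is the ordinal definable set consisting of the first part of $e_w$, the element $d_0$, and the relations of $K$ at $w$. We say that $P(\bar a)$ \emph{fails in} $\Delta_w$ if $e_w(\bar a)$ is not in the relation for $P$. Let $\ell(w)$ be the least $i>\delta_w+\mu$ with $o(i)=\Delta_w$.

The function $\ell$ is increasing, the intervals $[\delta_w,\delta_w+\mu)$ are disjoint, and $e_w$ maps $M_w$ onto $D_w$. Moreover, $e_v$ and $e_w$ agree on $M_v$ when $v\le_Ww$. To see this, let $\delta_u+d\in M_v$ with $u\le_Ww$. Since $W$ is a tree, $u$ and $v$ are comparable. We cannot have $v<_Wu$, as then $\delta_u\notin M_v$. So $u\le_Wv$.

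Define
\[
P(\bar x)^\tau:=\forall i\,\bigl([\kappa_i\text{ exists and }o(i)\text{ is a diagram in which }P(\bar x)\text{ fails}]\to\sigma(i+1)\bigr).
\]
At a node $v$, the antecedent is forced only if $i\le\ell(v)$, and the consequent exactly if $i<\ell(v)$. So only $i=\ell(v)$ matters. Hence $w\Vdash P(\bar a)^\tau$ if and only if $P(\bar a)$ fails in no $\Delta_v$ with $v\ge_Ww$, that is, if and only if $K,w\Vdash P(e_w\bar a)$. The maps $e_w$ are coherent and onto, so this equivalence extends by induction to all formulas.

Thus $\mathcal K(\ell)$ refutes $A^\tau$. It forces $T$ by Lemma~\ref{lem:inacc}, and all instances of $J$ because its frame is $W$.
\end{proof}

\subsection{All propositional logics}
Let $J$ be an intermediate propositional logic, and let $A\notin J$ have letters $p_0,\dots,p_{k-1}$. Let $W$ be the canonical Kripke model of $J$, so that $J$ is true at all nodes and $A$ is not. The frame of $W$ need not validate $J$. Put
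\[
L=2^k,\qquad \ell(w)=\sum\{2^j:j<k,\ w\Vdash p_j\}.
\]
Given any chain of structures $N_0\subseteq\dots\subseteq N_L$, form a Kripke model by placing $N_{\ell(w)}$ at $w$. The point is that its quantifiers create no new truth values.

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item This model forces all instances of $J$.
\item If each $N_{j+1}$, with the inclusion of $N_j$, is definable in $N_j$, then each relation $R^w_\phi=\{\bar a:w\Vdash\phi(\bar a)\}$ is definable in $N_{\ell(w)}$.
\item If there are sentences $\sigma(0),\dots,\sigma(L)$ satisfying \eqref{eq:level}, then the model refutes a translation of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the Boolean algebra generated by the truth sets $\|C\|\subseteq W$ of propositional formulas. Any $X\in\mathcal B$ is a finite intersection $\bigcap_j\bigl((W\setminus\|C_j\|)\cup\|D_j\|\bigr)$, and then
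\[
\{w:v\in X\text{ for all }v\ge w\}=\Bigl\|\bigwedge\nolimits_j(C_j\to D_j)\Bigr\|.
\]
So every upset in $\mathcal B$ is a truth set. Also, for $X\in\mathcal B$, the set of nodes lying below some member of $X$ is in $\mathcal B$.

We claim that for each $\phi$ there is a finite partition of $W$ into members of $\mathcal B$ such that $\ell(w)$ and $R^w_\phi$ depend only on the cell of $w$. For atoms, take the fibres of $\ell$. For $\wedge$, $\vee$ and $\exists$, take a common refinement of the partitions for the immediate subformulas. For $\to$ and $\forall$, start with such a refinement. Then $R^w_\phi$ is determined by $\ell(w)$ and the set of cells that contain a node above $w$. These data define a finite partition into members of $\mathcal B$, proving the claim.

The same induction gives (ii). Indeed, $R^w_\phi$ arises from finitely many relations for its immediate subformulas by Boolean operations and quantification over structures $N_j$ with $j\ge\ell(w)$.

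For $\bar a\in N_{\ell(w)}$, the set $\{v:\ell(v)\ge\ell(w),\ v\Vdash\phi(\bar a)\}$ is an upset and a union of cells, hence a truth set. So above $w$, each sentence with parameters behaves like a propositional formula. Since $J$ is closed under substitution, (i) follows.

For (iii), note that $w\Vdash\sigma(i)\to\sigma(i+1)$ if and only if no $v\ge w$ has $\ell(v)=i$. Let $p_j^\tau$ be the conjunction of these implications over all $i<L$ whose $j$th binary digit is $0$. Then $p_j^\tau$ and $p_j$ are forced at the same nodes, so $A^\tau$ is refuted.
\end{proof}

\begin{theorem}\label{thm:prop}
Assume that there are infinitely many inaccessibles. If $T\subseteq T_0$, then $\PL(T(J))=J$ for every intermediate propositional logic $J$.
\end{theorem}
\begin{proof}
Take $N_j=V_{\kappa_{j+1}}$, and combine Lemma~\ref{lem:inacc}, \eqref{eq:level} and Lemma~\ref{lem:finite}. Only $\kappa_0,\dots,\kappa_{L+1}$ are used.
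\end{proof}

Kripke models of HA made of definable models of PA are due to Smory\'nski \cite{S}. With them, Lemma~\ref{lem:finite} removes the finite frame hypothesis from the theorem of \cite{JVV}.

\begin{theorem}\label{thm:HA}
$\PL(\HA(J))=J$ for every intermediate propositional logic $J$.
\end{theorem}
\begin{proof}
Let $\Box$ denote provability in PA, and put $U_j=\PA+\Box^{L+1-j}\bot+\neg\Box^{L-j}\bot$ for $j\le L$. By L\"ob's theorem $U_0$ is consistent, and by its formalisation $U_j$ proves the consistency of $U_{j+1}$. The arithmetised completeness theorem \cite{S} gives models $N_j\vDash U_j$ such that $N_{j+1}$ is an end extension of $N_j$, definable in $N_j$ together with the inclusion.

In the resulting Kripke model, a $\Sigma^0_1$-sentence is forced at $w$ exactly if it holds in $N_{\ell(w)}$. So $\sigma(i)=\Box^{L+1-i}\bot$ satisfies \eqref{eq:level}. If $w$ forces the premises of induction for $\phi$, then for each $v\ge w$ the set $\{b:v\Vdash\phi(b)\}$ contains $0$ and is closed under successor. By Lemma~\ref{lem:finite}(ii) it is definable, so it is all of $N_{\ell(v)}$. Hence the model forces HA, and parts (i) and (iii) of the lemma finish the proof.
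\end{proof}

\subsection{Limits of the first-order de Jongh property}
The remaining results use no large cardinals.

\begin{proposition}
Let $J$ extend $\IQC$ by the schemes $\forall x\,(q\vee P(x))\to q\vee\forall x\,P(x)$ and $\forall x\,\neg\neg P(x)\to\neg\neg\forall x\,P(x)$. No extension of $\CZF$ has the de Jongh property for $J$.
\end{proposition}
\begin{proof}
The formula
\[
\forall x\,(P(x)\vee\neg P(x))\wedge\exists x\,P(x)\wedge\exists x\,\neg P(x)\to\neg q\vee\neg\neg q
\]
fails on the three-node fork with a constant two-element domain, so it is not in $J$. We prove its translations in $\CZF(J)$, starting with a separation argument in the style of \cite{FS}.

Let $\psi$ be decidable, with $\psi(a)$ and $\neg\psi(b)$. For a $\Delta_0$-formula $\delta$, put $c=\{z\in a:\delta\}\cup\{z\in b:\neg\delta\}$. Then $\psi(c)$ implies $\neg\neg\delta$, and $\neg\psi(c)$ implies $\neg\delta$. So $\neg\phi\vee\neg\neg\phi$ holds for atomic $\phi$, and this property is preserved by the connectives. If it holds for all $\phi(x)$, the first scheme gives
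\[
\neg\neg\exists x\,\phi\vee\forall x\,\neg\phi\qquad\text{and}\qquad\neg\forall x\,\phi\vee\forall x\,\neg\neg\phi .
\]
With the second scheme, the property passes to $\exists x\,\phi$ and $\forall x\,\phi$. So it holds for all formulas.
\end{proof}

We need one observation. Let $J$ be the logic of a finite frame $F$, and suppose $T_0(J)\nvdash\phi$. Then some Kripke model of $T_0$ on a cone of $F$ refutes $\phi$. Indeed, forcing on a finite frame is expressible in classical first-order logic. If there were no such model, compactness would give a finite conjunction $\psi$ of axioms, including equality axioms, with $\psi\to\phi$ valid on $F$. This implication would be an instance of $J$.

\begin{proposition}
If a finite rooted frame $F$ is not a tree, then $T_0$ does not have the de Jongh property for its first-order logic.
\end{proposition}
\begin{proof}
Choose incomparable $u,v\in F$ with a common upper bound. We use a Jankov formula. Take a letter $p_U$ for each upset $U$ of $F$, and let $H$ be the conjunction of:
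\begin{itemize}
\item the equivalences saying that $U\mapsto p_U$ preserves $\bot$, $\wedge$, $\vee$ and $\to$;
\item the decidability of unary predicates $P$ and $Q$;
\item $p_{\uparrow u}\leftrightarrow\exists x\,P(x)$ and $p_{\uparrow v}\leftrightarrow\exists x\,Q(x)$.
\end{itemize}
Let $U_0$ be $F$ without its root, and let $A$ be $H\to p_{U_0}$. This fails on $F$: make $p_U$ true on $U$, and add a $P$-element at $u$ and a $Q$-element at $v$.

Suppose $T_0$ with the logic of $F$ does not prove some $A^\tau$. Then there is a model of $T_0+H^\tau$ on a cone of $F$ that refutes $p^\tau_{U_0}$. Sending $U$ to the truth set of $p_U^\tau$ is a Heyting homomorphism. It is injective, since $U_0$ is the largest proper upset and is not sent to the top. By counting, the cone is $F$, and the map is induced by an automorphism of $F$. So we may assume that $\exists x\,P^\tau$ is forced exactly on ${\uparrow}u$, and $\exists x\,Q^\tau$ exactly on ${\uparrow}v$.

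Take witnesses $a$ at $u$ and $b$ at $v$. A maximal node above both is a model of ZFC, in which, say, $\rank a\le\rank b$. That node forces $\exists x\in V_{\rank(b)+1}\,P^\tau(x)$. By Fact~\ref{fact}(ii) and (iv), this statement is decidable at $v$, so $v$ forces it. Hence $v\ge u$, a contradiction.
\end{proof}

Finally, some large cardinal hypothesis is necessary in Theorem~\ref{thm:trees}.

\begin{proposition}
If $T_0$ has the de Jongh property for the first-order logic of the two-element chain, then $\ZFC$ is consistent with the existence of an inaccessible.
\end{proposition}
\begin{proof}
By the observation above, there is a two-node model of $T_0$ whose root does not force some sentence $\pi$ of the form $\phi\vee\neg\phi$. Atomic formulas are decidable, so we may regard it as a pair of structures $M\subseteq N$ with $N\vDash\ZFC$. Each formula $\neg\neg\psi$ is decidable at the root, where it expresses $N\vDash\psi$. Fact~\ref{fact}(iv) therefore gives:
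\begin{quote}
$(\dagger)$ If $N\vDash\exists x\in a\,\psi$, with $a$ and all parameters in $M$, then there is a witness in $M$.
\end{quote}
In particular $M\prec_{\Delta_0}N$. Since the root forces $T_0$, the structure $M$ contains $\omega^N$ and is closed under the pairs, unions, power sets and ranks $V_\alpha$ of $N$.

Let $M^+$ be $M$ expanded by the traces of all relations definable in $N$. Translate its formulas $\chi$ as follows. The atom ``$N\vDash\psi$'' becomes $\pi\vee\neg\neg\psi$, the formula $\neg\chi$ becomes $\chi^*\to\pi$, and $\wedge$ and $\exists$ are kept. Then $\chi^*$ is always forced at the top, and is forced at the root exactly if $M^+\vDash\chi$. Strong collection for the formulas $\chi^*$ shows that $M^+$ satisfies strong collection, and hence separation. So $M^+$ satisfies ZF in the expanded language.

Call an ordinal of $N$ \emph{large} if it exceeds all ordinals of $M$. Since $\pi$ is not forced, $M$ is not elementary in $N$. So some formula with parameters in $M$ has witnesses in $N$ but none in $M$. By $(\dagger)$, the least rank $\gamma$ of a witness is large.

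In $N$, let $f_\beta:\cf^L(\beta)\to\beta$ be the $<_L$-least cofinal map. Choose $k$ such that $\gamma$ is $\Sigma_k$-definable from parameters in $M$, and such that the following operations are $\Sigma_k$: ordinal predecessor, cardinal predecessor in $L$, $\cf^L$, and $(\beta,\xi)\mapsto f_\beta(\xi)$. For $a=\seq{\theta,c}$, let $t(a)$ be the ordinal defined in $N$ by the $\Sigma_k$-formula $\theta$ from $c$, if there is one. Then $E=t[M]$ contains $\gamma$ and is closed under these operations, for $\xi\in M$.

The set $E$ has a least large element. Otherwise, reflection in $M^+$ gives a nonempty $x\in M$ such that $t$ is defined on its $M$-elements and takes no least value on them. But in $N$ some element of $x$ minimises $t$, and by $(\dagger)$ one such element lies in $M$.

Let $\beta$ be this least large element. It is a limit ordinal above $\omega$. Suppose $\cf^L(\beta)<\beta$. Then $\cf^L(\beta)$ is not large, and neither is $f_\beta(\xi)$ for any $\xi\in M$ in its domain. Collection in $M^+$ bounds these values by one ordinal of $M$. By $(\dagger)$ this ordinal bounds all values of $f_\beta$, so $\beta$ is not large, a contradiction.

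Suppose instead that $\beta=(\mu^+)^L$. Then $\mu\le\lambda$ for some $\lambda\in M$. In $M$ there is an ordinal $\lambda'>\lambda$ onto which $\lambda$ cannot be mapped. By $(\dagger)$ applied to $\mathcal P(\lambda\times\lambda')$, the same holds in $N$. So $\beta\le\lambda'$, again a contradiction.

Thus $\beta$ is an uncountable regular limit cardinal in $L^N$, and hence inaccessible there.
\end{proof}

\end{document}
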